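# A short stationary proof that two opposite plane waves determine a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rakesh and Salo proved that a smooth compactly supported potential is determined by its scattering amplitude for two opposite incident directions. We give a short proof that does not use the wave equation. After taking logarithms of the waves, the unknown difference of the potentials cancels between the two directions. The two remaining functions are orthogonal in the frequency variable by Cauchy's theorem, and an elementary inequality with a Gaussian weight forces them to vanish. The same tools give the one-direction theorems of Rakesh and Salo, one of them in a stronger form.

## 1. Introduction

Let $n\ge2$. All potentials are real valued and belong to $C_c^\infty(\mathbb R^n)$. For $k>0$ and $\omega\in S^{n-1}$, let $\psi=e^{ik\omega\cdot x}+\psi^s$ be the solution of $(-\Delta+q-k^2)\psi=0$ with $\psi^s$ outgoing. The scattering amplitude $a_q$ is defined by

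$$
\psi^s(R\theta)=e^{ikR}R^{-\frac{n-1}2}a_q(k,\theta,\omega)+o\big(R^{-\frac{n-1}2}\big),\qquad R\to\infty .
$$

We say that $q_1$ and $q_2$ *have the same data for $\omega$* if $a_{q_1}(k,\theta,\omega)=a_{q_2}(k,\theta,\omega)$ for all $k>0$ and $\theta\in S^{n-1}$.

**Theorem 1** (Rakesh–Salo [8, Theorem 1.1]). *Fix $\omega\in S^{n-1}$. If $q_1$ and $q_2$ have the same data for $\omega$ and for $-\omega$, then $q_1=q_2$.*

In particular, one direction suffices for potentials that are symmetric across $\omega^\perp$ [8, Corollary 1.2], since reflection supplies the data for $-\omega$.

### Previous work

The simplest proof of Theorem 1 known to me is the original one, which is spread over [7] and [8]. It has four components:

1. a passage from the scattering amplitude to boundary data for the wave equation;
2. the structure of the solution generated by an incident wave $\delta(t-\omega\cdot x)$, including its trace on the characteristic plane;
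3. a Carleman estimate for the wave operator, with a specially constructed strongly pseudoconvex space-time weight;
4. energy estimates on the characteristic plane, at the final time and on the lateral boundary.

The extensions to Riemannian metrics [5] and to first order perturbations [6] follow this scheme. Hu, Zhang, Zheng and Zou [3] work in the frequency domain and allow bounded potentials in $\mathbb R^3$. They determine only the support, assuming that it is convex and that the potential has one sign near its boundary.

A preprint of Si [10] announces uniqueness from a single direction. It uses components 1 and 2 and a long hyperbolic Carleman computation. I have not been able to verify it and do not use it. No claim is made here about the unrestricted one-direction problem.

### What is new

The proof in Sections 2 and 3 uses none of the four components. It has no time variable, boundary terms, trace estimates or pseudoconvexity. It rests on Cauchy's theorem and two elementary estimates, both proved in full.

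Section 4 is not needed for Theorem 1. It derives the other two uniqueness theorems of [8] from the same tools. Write $x=(y,z)\in\mathbb R^{n-1}\times\mathbb R$.

**Theorem 2.** *Let $q_1,q_2$ be supported in the closed unit ball, with $\|q_j\|_{C^{n+4}}\le M$, and suppose they have the same data for $e_n$. Put $p=q_1-q_2$ and $r(y,z)=\int_{-\infty}^zp(y,s)\,ds$.*

*(a) Let $J(y,z)=(Ay,-z)$ with $A$ orthogonal, and let $\sigma=\pm1$. Then*

$$
\|p\|_{L^2}\le C(n,M)\,\|p-\sigma\,p\circ J\|_{H^1}.
$$

*In particular, $p=0$ if $\|p-\sigma\,p\circ J\|_{H^1}\le\varepsilon\|p\|_{L^2}$ with $\varepsilon<1/C(n,M)$.*

*(b) Suppose that for some $M'\ge0$ and $0\le\varepsilon<1$,*

$$
\int|\nabla_yr|^2\,dy\le M'\int|r|^2\,dy+\varepsilon\int|\partial_zr|^2\,dy\qquad\text{for a.e. }z\in(-1,1).
$$

*Then $p=0$.*

Part (a) is [8, Theorem 1.3]. Part (b) strengthens [8, Theorem 1.4], where $\varepsilon$ must be small in terms of $M$ and $M'$.

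### Sources of the ideas

Pairing the frequency $\lambda$ in one direction with $-\lambda$ in the other is the stationary form of the time reversal in [7]. The use of Carleman weights for coefficient problems is due to Bukhgeim and Klibanov [1]. Taking logarithms to eliminate the coefficient is familiar from the numerical methods of Klibanov and his collaborators, for example [4]. Lemma 4 uses the commutator argument of Trèves [11]. For the planar Calderón problem, Feizmohammadi [2] also cancels the difference of the potentials and then combines complex analysis in the spectral parameter with a spatial Carleman estimate.

The step I believe to be new is the combination of the cancellation (6) with the orthogonality (7) below.

## 2. Preliminaries

Let $B$ be an open ball centred at $0$. We consider potentials supported in $\overline B$ with $\|q\|_{C^{n+4}}\le M$, where $M\ge1$. Constants $C$ depend only on $n$, $B$ and $M$. The dot product on $\mathbb C^n$ is bilinear, and $\nabla$ and $\Delta$ act in $x$.

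The spectrum of $-\Delta+q$ lies in $[-M,\infty)$. So for $k$ in the connected open set $\Omega=\{\operatorname{Im}k>0\}\setminus i(0,\sqrt M]$ we may define

$$
\psi^s(\cdot,k)=-(-\Delta+q-k^2)^{-1}\big(qe^{ik\omega\cdot x}\big)\in L^2(\mathbb R^n),\qquad \psi=e^{ik\omega\cdot x}+\psi^s .
$$

By elliptic regularity, $\psi$ is smooth in $x$, and it is holomorphic in $k$ together with its $x$-derivatives. We quote two classical facts about the direct problem.

* **Limiting absorption** [12, Chapter 6]. The map $k\mapsto\psi(\cdot,k)\in L^2_{\rm loc}$ extends continuously to $k\in(0,\infty)$. Its values there are, by definition, the scattering solutions of Section 1.
* **Rellich's lemma** [9]. If $k>0$, $(\Delta+k^2)u=0$ outside $\overline B$, and $u=o(|x|^{-(n-1)/2})$ at infinity, then $u=0$ outside $\overline B$.

The function $m=e^{-ik\omega\cdot x}\psi$ satisfies

$$
(\Delta+2ik\,\omega\cdot\nabla)m=qm. \tag{1}
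$$

The first lemma is a form of the standard high-frequency estimate.

**Lemma 3.** *There is $\mu=\mu(n,B,M)\ge4M$ such that*

$$
|m-1|+|\nabla m|\le\frac{\mu}{2|k|}\qquad\text{for }x\in2B,\ \operatorname{Im}k\ge\mu .
$$

*Proof.* Rotate so that $\omega=e_n$. Let $k=\lambda+i\kappa$ with $\lambda\in\mathbb R$ and $\kappa\ge4M$, and put

$$
v=e^{-z}(m-1)=e^{-z-ikz}\psi^s .
$$

The function $\psi^s$ is the convolution of $-q\psi\in C_c^\infty$ with the free Green function, which is $O(e^{-\kappa|x|})$ at infinity. Hence, for each fixed $k$, $v$ and all its derivatives are $O(e^{-|x|})$.

By (1),

$$
\big(\Delta+2\partial_z+1+2ik(\partial_z+1)\big)v=q\,(e^{-z}+v).
$$

At $\xi=(\eta,\zeta)\in\mathbb R^{n-1}\times\mathbb R$, the operator on the left has symbol $s=1-|\xi|^2+2i\zeta-2k\zeta+2ik$. Since $\kappa\ge1$,

$$
\operatorname{Im}(s\bar k)=\kappa|\xi|^2-\kappa+2\lambda\zeta+2|k|^2\ \ge\ (\zeta+\lambda)^2+(\kappa^2-\kappa)+|k|^2\ \ge\ |k|^2 .
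$$

Thus $|s|\ge|k|$, and Plancherel's theorem gives

$$
|k|\,\|v\|_{H^{n+4}}\le C\big(1+\|v\|_{H^{n+4}}\big).
$$

So $\|v\|_{H^{n+4}}\le2C/|k|$ when $|k|\ge2C$. Sobolev embedding gives the claim for sufficiently large $\mu$. ∎

For $\tau>0$, write $\|u\|_\tau^2=\int|u|^2e^{\tau|x|^2}dx$.

**Lemma 4.** *For all $\tau>0$, $k\in\mathbb C$ and $u\in C_c^\infty(\mathbb R^n)$,*

$$
\tau\big(\|\nabla u\|_\tau^2+|k|^2\|u\|_\tau^2\big)\le\|(\Delta+k^2)u\|_\tau^2 .
$$

*Proof.* Take inner products and formal adjoints with respect to $\|\cdot\|_\tau$. Then $\partial_j^*=-\partial_j-2\tau x_j$ and $[\partial_j^*,\partial_l]=2\tau\delta_{jl}$. For $P=\Delta+k^2$ this gives

$$
[P^*,P]=\sum_j\big[(\partial_j^*)^2,\partial_j^2\big]=4\tau\sum_j(\partial_j^*\partial_j+\partial_j\partial_j^*).
$$

With $S=\sum_j(\|\partial_ju\|_\tau^2+\|\partial_j^*u\|_\tau^2)$, we obtain

$$
\|Pu\|_\tau^2=\|P^*u\|_\tau^2+4\tau S\ \ge\ 4\tau S\ \ge\ 4\tau\|\nabla u\|_\tau^2 .
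$$

Also $\|\partial_1u\|_\tau^2=\|\partial_1^*u\|_\tau^2+2\tau\|u\|_\tau^2$, so $\|u\|_\tau\le\|Pu\|_\tau/(2\tau)$. Therefore

$$
|k|^2\|u\|_\tau^2=\Big|(Pu,u)-\sum_j(\partial_ju,\partial_j^*u)\Big|\le\frac{\|Pu\|_\tau^2}{2\tau}+\frac S2\le\frac5{8\tau}\|Pu\|_\tau^2 .
$$

Adding $\|\nabla u\|_\tau^2\le\|Pu\|_\tau^2/(4\tau)$ proves the lemma. ∎

For real $\lambda$, put

$$
L_\lambda=\Delta+2i\lambda\partial_z .
$$

If $u=e^{i\lambda z}v$, then $(\Delta+\lambda^2)u=e^{i\lambda z}L_\lambda v$ and $|\nabla v|^2\le2(|\nabla u|^2+\lambda^2|u|^2)$. So Lemma 4 gives

$$
\tau\|\nabla v\|_\tau^2\le2\|L_\lambda v\|_\tau^2\qquad\text{for all }\lambda\in\mathbb R,\ v\in C_c^\infty(\mathbb R^n). \tag{2}
$$

## 3. Proof of Theorem 1

Choose $B$ and $M$ that serve for both potentials, take $\mu$ from Lemma 3, and put $p=q_1-q_2$.

**Step 1: take logarithms.** In this step $\omega$ is any direction for which the data agree.

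By Rellich's lemma, $\psi_1=\psi_2$ outside $\overline B$ when $k>0$. For $\varphi\in C_c^\infty(\mathbb R^n\setminus\overline B)$, the function $k\mapsto\int(\psi_1-\psi_2)\varphi\,dx$ is therefore holomorphic on $\Omega$ and extends continuously by zero to $(0,\infty)$. By Schwarz reflection and the identity theorem, it vanishes. Hence $m_1=m_2$ outside $\overline B$ for every $k\in\Omega$.

Let $\operatorname{Im}k\ge\mu$. By Lemma 3, $|m_j-1|\le\frac12$ on $2B$. The principal logarithm $\ell_j=\log m_j$ is thus defined there, is holomorphic in $k$, and satisfies $|\ell_j|+|\nabla\ell_j|\le\mu/|k|\le1$. Equation (1) becomes

$$
(\Delta+2ik\,\omega\cdot\nabla)\ell_j+\nabla\ell_j\cdot\nabla\ell_j=q_j .
$$

The difference $h=\ell_1-\ell_2$ vanishes on $2B\setminus\overline B$. Extend it by zero to a smooth function on $\mathbb R^n$. Since

$$
\nabla\ell_1\cdot\nabla\ell_1-\nabla\ell_2\cdot\nabla\ell_2=\nabla(\ell_1+\ell_2)\cdot\nabla h,
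$$

we have, for all $x\in\mathbb R^n$ and $\operatorname{Im}k\ge\mu$,

$$
|h|+|\nabla h|\le2\mu/|k|, \tag{3}
$$

$$
|(\Delta+2ik\,\omega\cdot\nabla)h-p|\le2|\nabla h|. \tag{4}
$$

**Step 2: cancel the potential.** Rotate so that the two directions are $\pm e_n$, and let $h_\pm$ be the corresponding functions from Step 1. For real $\lambda$, define

$$
f(x,\lambda)=h_+(x,\lambda+i\mu),\qquad g(x,\lambda)=h_-(x,-\lambda+i\mu).
$$

The operator in (4) is $L_\lambda-2\mu\partial_z$ for $f$ and $L_\lambda+2\mu\partial_z$ for $g$. With $K=2\mu+2$, it follows that

$$
|L_\lambda f-p|\le K|\nabla f|,\qquad|L_\lambda g-p|\le K|\nabla g|. \tag{5}
$$

Subtracting removes $p$:

$$
|L_\lambda(f-g)|\le K\big(|\nabla f|+|\nabla g|\big). \tag{6}
$$

**Step 3: orthogonality.** Fix $x$. The function

$$
\lambda\longmapsto\nabla h_+(x,\lambda+i\mu)\cdot\overline{\nabla h_-(x,-\bar\lambda+i\mu)}
$$

is holomorphic for $\operatorname{Im}\lambda>0$ and continuous up to the real axis, where it equals $\nabla f\cdot\overline{\nabla g}$. By (3) it is bounded by $4\mu^2|\lambda+i\mu|^{-2}$. Closing the contour in the upper half-plane gives

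$$
\int_{\mathbb R}\nabla f\cdot\overline{\nabla g}\,d\lambda=0 .
$$

Write $\|u\|_*^2=\int_{\mathbb R}\|u(\cdot,\lambda)\|_\tau^2\,d\lambda$. Since the last identity holds for every $x$, we have for every $\tau>0$

$$
E^2:=\|\nabla(f-g)\|_*^2=\|\nabla f\|_*^2+\|\nabla g\|_*^2 . \tag{7}
$$

These quantities are finite by (3), because $f$ and $g$ are supported in $\overline B$.

**Step 4: conclusion.** Apply (2) to $f-g$, integrate in $\lambda$, and use (6) and (7):

$$
\tau E^2\le2\|L_\lambda(f-g)\|_*^2\le4K^2\big(\|\nabla f\|_*^2+\|\nabla g\|_*^2\big)=4K^2E^2 .
$$

Taking $\tau>4K^2$ gives $E=0$. Then $\nabla f=0$ by (7), and $p=0$ by (5). ∎

## 4. One direction: proof of Theorem 2

Now $B$ is the unit ball, and $h$ is the function from Step 1 for $\omega=e_n$. A hat denotes the unitary Fourier transform in $x$.

For a test function $\varphi(y)$, (3) and (4) give

$$
\int p\varphi\,dx=\int h\,\Delta_y\varphi\,dx+O(|k|^{-1})=O(|k|^{-1}).
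$$

Letting $|k|\to\infty$ shows that $\int p(y,z)\,dz=0$ for every $y$. Hence $r$ is supported in $\overline B$.

### Proof of (a)

Put $d=p-\sigma\,p\circ J$ and

$$
f(x,\lambda)=h(x,\lambda+i\mu),\qquad g(x,\lambda)=\sigma h(Jx,-\lambda+i\mu).
$$

The proof of (7) is unchanged. Composition with $J$ commutes with $\Delta$ and reverses $\partial_z$, so (6) becomes

$$
|L_\lambda(f-g)-d|\le K\big(|\nabla f|+|\nabla g|\big). \tag{8}
$$

Fix $\tau=16K^2$. We first construct functions $c(\cdot,\lambda)\in C_c^\infty(2B)$ such that

$$
\|\nabla c\|_*+\|L_\lambda c-d\|_*\le C\|d\|_{H^1}. \tag{9}
$$

The weight is bounded on $2B$, so it suffices to prove this without the weight.

The function $D=r+\sigma\,r\circ J$ is supported in $\overline B$ and satisfies $\partial_zD=d$. Poincaré's inequality in $z$ gives $\|D\|_{H^1}\le2\|d\|_{H^1}$. Take an even nonnegative $\rho\in C_c^\infty(B)$ with integral one, and let $T_\lambda$ be convolution with $|\lambda|^{n/2}\rho(|\lambda|^{1/2}x)$. Set

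$$
c=\frac{T_\lambda D}{2i\lambda}\quad\text{for }|\lambda|\ge1,\qquad c=0\quad\text{for }|\lambda|<1 .
$$

The bound for $\nabla c$ in (9) is immediate, as is the bound for the contribution of $|\lambda|<1$. For $|\lambda|\ge1$,

$$
L_\lambda c-d=(T_\lambda-1)d+\frac{\Delta T_\lambda}{2i\lambda}D .
$$

Because $\rho$ is even and smooth, both Fourier multipliers on the right are bounded by $C\min(1,|\xi|^2/|\lambda|)$. Since

$$
\int_{\mathbb R}\min(1,|\xi|^2/|\lambda|)^2\,d\lambda=4|\xi|^2,
$$

Plancherel's theorem proves (9).

Now apply (2) to $f-g-c$ and integrate in $\lambda$. By (7), (8) and (9),

$$
E\le\|\nabla c\|_*+\sqrt{2/\tau}\,\big(\sqrt2KE+\|L_\lambda c-d\|_*\big)\le\tfrac12E+C\|d\|_{H^1}.
$$

It remains to show that $\|p\|_{L^2}\le CE$.

Let $k=\lambda+i\mu$ and $F=(\Delta+2ik\partial_z)f-p$, so that $|F|\le2|\nabla f|$ by (4). For real $\xi=(\eta,\zeta)$ with $\zeta\ne0$, put $k_0=-|\xi|^2/(2\zeta)\in\mathbb R$. Then $\hat p=-2\zeta(k-k_0)\hat f-\hat F$ and $|k-k_0|\ge\mu\ge1$. Hence

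$$
\frac{|\hat p|}{|k-k_0|}\le2|\zeta\hat f|+|\hat F| .
$$

Take $L^2$ norms in $(\xi,\lambda)$ and use $\int|k-k_0|^{-2}d\lambda=\pi/\mu$. This gives

$$
\sqrt{\pi/\mu}\,\|p\|_{L^2}\le4\|\nabla f\|_*\le4E .\qquad ∎
$$

### Proof of (b)

For $t>0$, write $[u]=\|e^{-tz}u\|_{L^2}$. Let $\operatorname{Im}k\ge\mu$. By Step 1, $w=m_1-m_2$ is supported in $\overline B$. By (1),

$$
(\Delta+2ik\partial_z)w=q_1w+pm_2=p+F,\qquad F:=q_1w+p(m_2-1). \tag{10}
$$

We first bound $F$ uniformly in $t$. By translation, Lemma 4 with $\tau=1$ holds for the weight $e^{|x+a|^2}$, for every $a\in\mathbb R^n$. For $u$ supported in $\overline B$, this yields

$$
|k|\,\|e^{a\cdot x}u\|_{L^2}\le2\|e^{a\cdot x}(\Delta+k^2)u\|_{L^2}.
$$

Take $u=e^{ikz}w$ and $a=(\operatorname{Im}k-t)e_n$. Since $|m_2|\le\frac32$ on $B$, we obtain $|k|\,[w]\le2M[w]+3[p]$. As $|k|\ge\mu\ge4M$, this and Lemma 3 give

$$
[w]\le\frac{6[p]}{|k|},\qquad[F]\le\frac{2\mu[p]}{|k|}. \tag{11}
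$$

From now on, evaluate Fourier transforms at $(\eta,\gamma)$, where $\gamma=\zeta-it$ and $(\eta,\zeta)\in\mathbb R^n$. Then $\int|\hat u|^2\,d\eta\,d\zeta=[u]^2$, and (10) reads

$$
-(|\eta|^2+\gamma^2+2k\gamma)\,\hat w(k)=\hat p+\hat F(k).
$$

The factor on the left vanishes at

$$
k_0=-\frac12\Big(\gamma+\frac{|\eta|^2}{\gamma}\Big),\qquad\text{where}\quad\operatorname{Im}k_0=\frac t2\Big(1-\frac{|\eta|^2}{|\gamma|^2}\Big).
$$

Fix $\beta\in(\varepsilon,1)$, and take $t$ so large that $\delta=(1-\beta)t/2-\mu$ is positive. Let $G=\{(\eta,\zeta):|\eta|^2\le\beta|\gamma|^2\}$.

On $G$ we have $\operatorname{Im}k_0\ge\mu+\delta$, and so $\hat p=-\hat F(k_0)$. The function $\hat F$ is holomorphic in $k$ and is $O(|k|^{-1})$ by Lemma 3. Cauchy's formula on the line $\operatorname{Im}k=\mu$ and the Cauchy–Schwarz inequality give

$$
|\hat p|^2\le\frac1{4\pi\delta}\int_{\mathbb R}|\hat F(\lambda+i\mu)|^2\,d\lambda\qquad\text{on }G .
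$$

Integrating and using (11), we find $\int_G|\hat p|^2\le(\mu/\delta)[p]^2$.

Next, $\hat p=i\gamma\hat r$. This implies $[r]\le[p]/t$, and also $|\hat p|^2\le\beta^{-1}|\eta|^2|\hat r|^2$ outside $G$. Since $r$ is supported in $\overline B$, the hypothesis of (b) gives

$$
\int_{\mathbb R^n\setminus G}|\hat p|^2\le\frac{[\nabla_yr]^2}\beta\le\frac{M'[r]^2+\varepsilon[p]^2}\beta\le\frac{M't^{-2}+\varepsilon}\beta\,[p]^2 .
$$

Adding the two bounds,

$$
[p]^2\le\Big(\frac\mu\delta+\frac{M'}{\beta t^2}+\frac\varepsilon\beta\Big)[p]^2 .
$$

For large $t$ the factor in parentheses is less than one. Hence $p=0$. ∎
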